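\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{|#1|}
\newcommand{\dt}{\,\mathrm{d}t}

\title{A Gram--Schmidt proof of the logarithmic minimization property of the unitary polar factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z=U_pH$ be the polar decomposition of an invertible matrix. Neff, Nakatsukasa and Fischle showed that $Q=U_p$ minimizes both $\norm{\Log(Q^*Z)}$ and $\norm{\sym\Log(Q^*Z)}$ over all unitary $Q$ and all logarithms, for the spectral norm and, when $n\le3$, for the Frobenius norm. Lankeit, Neff and Nakatsukasa extended this to all unitarily invariant norms and all $n$. We give a one-page, self-contained proof of the general statement. If $\exp X=Q^*Z$, we carry an orthonormal eigenbasis of $H$ along $\exp(tX)$, orthonormalize it, and differentiate once. This expresses the eigenvalues of $\log H$ as averages of the diagonal entries of unitary conjugates of $\sym X$, and the triangle inequality completes the proof. No inequality for the matrix exponential, no compound matrices, no majorization and no sum of squared logarithms inequality are used.
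\end{abstract}

\section{Introduction}
An invertible matrix $Z\in\C^{n\times n}$ can be written in exactly one way as
\[
Z=U_p\,H,\qquad U_p\ \text{unitary},\qquad H=\sqrt{Z^*Z}\ \text{positive definite},
\]
see \cite[Ch.~8]{Higham}. For $n=1$ this polar decomposition reads $z=e^{i\arg z}\,\abs z$. Just as $e^{i\arg z}$ is the point of the unit circle closest to $z$, the factor $U_p$ is a best unitary approximation of $Z$:
\begin{equation}\label{eq:euclid}
\min_{Q\in\U(n)}\norm{Q^*Z-I}=\norm{H-I}.
\end{equation}
Grioli \cite{Grioli} found this for the Frobenius norm in three dimensions, and Fan and Hoffman \cite{FH} proved it for every unitarily invariant norm. The present note concerns the counterpart of \eqref{eq:euclid} in which the deviation of $Q^*Z$ from the identity is measured by a logarithm.

\subsection{The logarithmic minimization problem and results}
A matrix has many logarithms, and all of them are admitted. Following \cite{NNF}, we set
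\begin{align*}
\min_{Q\in\U(n)}\norm{\Log(Q^*Z)}&:=\min\{\norm{X}\;:\;Q\in\U(n),\ \exp X=Q^*Z\},\\
\min_{Q\in\U(n)}\norm{\sym\Log(Q^*Z)}&:=\min\{\norm{\sym X}\;:\;Q\in\U(n),\ \exp X=Q^*Z\},
\end{align*}
where $\sym X$ is the Hermitian part of $X$. That these minima exist is part of the assertion.

\begin{theorem}\label{thm:main}
For every $n$, every invertible $Z=U_pH\in\C^{n\times n}$ and every unitarily invariant norm,
\[
\min_{Q\in\U(n)}\norm{\Log(Q^*Z)}=\min_{Q\in\U(n)}\norm{\sym\Log(Q^*Z)}=\norm{\log(U_p^*Z)}=\norm{\log H}.
\]
\end{theorem}

The statement is known, and our contribution is its proof. Neff, Nakatsukasa and Fischle \cite[Thm.~1.1]{NNF} established it for the spectral norm and, for $n\le3$, the Frobenius norm. They start from the inequality $\norm{\exp X}\le\norm{\exp\sym X}$ \cite[Thm.~IX.3.1]{Bhatia97}. In the Frobenius case they then need the sum of squared logarithms inequality \cite{BNL}, which was later proved in all dimensions \cite{BNST}. The general form above is due to Lankeit, Neff and Nakatsukasa \cite{LNN}. Their proof takes Cohen's inequality for compound matrices of exponentials \cite{Cohen} as its input, turns it into a majorization, passes to a weak majorization of absolute values, and concludes with Ky Fan's dominance theorem.

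There are also geometric routes. The real Frobenius case can be deduced from the formula for the geodesic distance to $\SO(n)$, which Kupferman and Shachar \cite{KS} derive from the Hopf--Rinow theorem, the first variation of length and the explicit form of the geodesics. Alternatively, one can apply the exponential metric increasing property \cite{BhatiaEMI} to the curve $\exp(tX)\exp(tX^*)$. That property rests on the derivative of the matrix exponential and an inequality between matrix means.

We replace these tools by one identity. If $\exp X=Q^*Z$ and $H=VDV^*$ with $V$ unitary and $D$ diagonal, then
\begin{equation}\label{eq:key}
\log D=\int_0^1\Diag\bigl(W(t)^*(\sym X)\,W(t)\bigr)\dt,
\end{equation}
where $W(t)$ is the unitary matrix obtained by orthonormalizing the columns of $\exp(tX)V$.

The computation behind \eqref{eq:key} is the differentiation of a QR factorization. It is classical and is the basis of the continuous QR method for Lyapunov exponents \cite{GPL,DRV}. For a single column it gives Dahlquist's logarithmic norm bound \cite{Dahlquist}. Summed over several columns it gives the trace formula for the growth of volumes, which is used to bound products of singular values in dynamical systems \cite[Ch.~V]{Temam}. Our observation is that this computation, started at $V$, solves the minimization problem outright. The triangular factor is then diagonal at both ends of the path, so the whole matrix $\log D$ appears as an average and any norm can be applied to it directly. We are not aware of an earlier proof of Theorem~\ref{thm:main} along these lines.

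Section~\ref{sec:scalar} shows the idea for $n=1$. Sections~\ref{sec:prep} and~\ref{sec:min} contain the complete proof. The remaining sections draw consequences for real matrices (Section~\ref{sec:real}) and for uniqueness (Section~\ref{sec:unique}).

\medskip
\emph{Notation}. We write $\sym X=\frac12(X+X^*)$ and $\skw X=\frac12(X-X^*)$. The matrix $\Diag M$ is obtained from $M$ by setting its off-diagonal entries to zero. A norm without subscript is an arbitrary unitarily invariant norm, that is, $\norm{U_1MU_2}=\norm M$ for all $U_1,U_2$ in the unitary group $\U(n)$. Examples are the spectral norm $\norm\cdot_2$ and the Frobenius norm $\norm\cdot_F$. For $H=VDV^*$ with $D=\diag(d_1,\dots,d_n)$ and $d_j>0$, the principal logarithm is $\log H=V(\log D)V^*$, where $\log D=\diag(\log d_1,\dots,\log d_n)$. A dot denotes $\mathrm d/\mathrm dt$.

\subsection{Motivation: strain measures and geodesic distances}
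In elasticity $Z\in\GL^+(n,\R)$ is a deformation gradient, and strain measures its distance from the rotations. By \eqref{eq:euclid}, the Euclidean distance leads to the Biot strain $H-I$. The left-invariant Riemannian metrics
\begin{equation}\label{eq:metric}
g_A(\xi,\xi)=\mu\,\norm{\sym(A^{-1}\xi)}_F^2+\mu_c\,\norm{\skw(A^{-1}\xi)}_F^2,\qquad \mu,\mu_c>0,
\end{equation}
lead instead to the Hencky strain $\log H$ \cite{NEM,KS}. This application motivated \cite{NNF}. We recover it in Section~\ref{sec:real} without computing any geodesics.

\section{Prelude in the complex plane}\label{sec:scalar}
Suppose $e^x=e^{-i\vartheta}z$ with $\vartheta\in\R$. Taking moduli gives $\Re x=\log\abs z$ at once, but this step fails for matrices. The following version of it survives. Write $e^{tx}=w(t)\,r(t)$ with $\abs w=1$ and $r>0$, so that $r(0)=1$ and $r(1)=\abs z$. Differentiation gives
\[
x=\overline w\,\dot w+\dot r/r .
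\]
The first term is purely imaginary because $\overline w w=1$. Taking real parts and integrating, we obtain $\log\abs z=\int_0^1\Re x\dt$, whichever logarithm $x$ was chosen.

For matrices, $w$ will be unitary and $r$ will be \emph{triangular}. The advantage over a positive definite factor is that the diagonal entries of triangular matrices multiply like scalars.

\section{Preparation for the matrix setting}\label{sec:prep}

\subsection{Gram--Schmidt along a curve}\label{sec:GS}
Let $Y(t)$ be a continuously differentiable curve of invertible matrices with columns $y_1,\dots,y_n$. The Gram--Schmidt formulas
\[
z_j=y_j-\sum_{i<j}(w_i^*y_j)\,w_i,\qquad r_{jj}=\sqrt{z_j^*z_j},\qquad w_j=z_j/r_{jj},\qquad r_{ij}=w_i^*y_j\quad(i<j)
\]
give $Y=WR$, with $W$ unitary and $R$ upper triangular with positive diagonal. No $z_j$ vanishes, so $W$ and $R$ are continuously differentiable, by induction on $j$. Whenever the columns of $Y$ are already orthogonal, the process only normalizes them, and $R$ is the diagonal matrix of their lengths.

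\subsection{Two properties of the norm}
For every $M\in\C^{n\times n}$,
\begin{equation}\label{eq:norms}
\norm{\Diag M}\le\norm M,\qquad \norm{\sym M}\le\norm M .
\end{equation}
Both follow from the triangle inequality. Indeed, $\Diag M$ is the average of the matrices $EME$ over all $E=\diag(\pm1,\dots,\pm1)$, and $\sym M$ is the average of $M$ and $M^*$. Here $\norm{EME}=\norm M$, and $\norm{M^*}=\norm M$ by the singular value decomposition.

\section{Minimizing $\norm{\Log(Q^*Z)}$}\label{sec:min}
We now prove Theorem~\ref{thm:main}. Let $Q$ be unitary, let $X$ be any solution of $\exp X=Q^*Z$, and write $H=VDV^*$ with $V$ unitary and $D=\diag(d_1,\dots,d_n)$. Factor
\[
Y(t):=\exp(tX)\,V=W(t)R(t),\qquad 0\le t\le1,
\]
as in Section~\ref{sec:GS}. Both $Y(0)=V$ and $Y(1)=Q^*U_pHV=(Q^*U_pV)D$ have orthogonal columns, so
\begin{equation}\label{eq:ends}
R(0)=I,\qquad R(1)=D .
\end{equation}
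The equation $\dot Y=XY$ reads $\dot WR+W\dot R=XWR$, that is,
\[
W^*XW=W^*\dot W+\dot RR^{-1}.
\]
The matrix $W^*\dot W$ is skew-Hermitian because $W^*W=I$. The matrix $\dot RR^{-1}$ is upper triangular, with real diagonal entries $\dot r_{jj}/r_{jj}$. Taking real parts of the diagonal entries therefore gives
\begin{equation}\label{eq:rate}
\bigl(W^*(\sym X)W\bigr)_{jj}=\frac{\mathrm d}{\mathrm dt}\log r_{jj},\qquad j=1,\dots,n.
\end{equation}
Integrating over $[0,1]$ and using \eqref{eq:ends}, we obtain the identity \eqref{eq:key}. By \eqref{eq:norms} and unitary invariance,
\begin{equation}\label{eq:chain}
\norm{\log H}=\norm{\log D}\le\int_0^1\norm{\Diag\bigl(W^*(\sym X)W\bigr)}\dt\le\norm{\sym X}\le\norm X .
\end{equation}
For the admissible choice $Q=U_p$, $X=\log(U_p^*Z)=\log H$, all terms in \eqref{eq:chain} coincide. This proves the theorem. \hfill$\blacksquare$

\section{The real case on $\SO(n)$}\label{sec:real}
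Let $Z\in\GL^+(n,\R)$. Then $U_p\in\SO(n)$ and $\log H$ is real symmetric. The optimal pair thus remains admissible when $Q$ is restricted to $\SO(n)$, whether or not the logarithm is required to be real. Since $\skw\log H=0$, \eqref{eq:chain} gives, for all $\mu>0$ and $\mu_c\ge0$,
\[
\min_{Q\in\SO(n)}\Bigl(\mu\,\norm{\sym\Log(Q^TZ)}^2+\mu_c\,\norm{\skw\Log(Q^TZ)}^2\Bigr)=\mu\,\norm{\log H}^2 .
\]

The geodesic distance requires no new argument, because \eqref{eq:rate} holds equally when $X$ depends on $t$. Let $\gamma:[0,1]\to\GL^+(n,\R)$ be a piecewise $C^1$ curve from some $Q\in\SO(n)$ to $Z$, and put $Y(t)=\gamma(t)^TU_pV$. Then $\dot Y=X(t)Y$ with $X(t)=(\gamma^{-1}\dot\gamma)^T$. Moreover $Y(0)$ is unitary and $Y(1)=VD$, so \eqref{eq:ends} holds again. Integrating \eqref{eq:rate} yields
\[
\norm{\log H}\le\int_0^1\norm{\sym(\gamma^{-1}\dot\gamma)}\dt .
\]
Hence the length of $\gamma$ in the metric \eqref{eq:metric} is at least $\sqrt\mu\,\norm{\log H}_F$, and the curve $U_p\exp(t\log H)$ has exactly this length. We arrive at the formula of \cite{NEM,KS},
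\[
\dist_{\mathrm{geod}}^2(Z,\SO(n))=\mu\,\norm{\log H}_F^2 .
\]

\section{Uniqueness}\label{sec:unique}
We return to complex $Z$. For the spectral norm neither problem has a unique minimizer in general \cite{NNF}. For the Frobenius norm the minimizers were determined in \cite{NNF} when $n\le3$; see also \cite{LNN}. The arguments below apply to every $n$.

\subsection{The minimizer of $\norm{\Log(Q^*Z)}_F$}
Suppose $\exp X=Q^*Z$ and $\norm X_F=\norm{\log H}_F$. Since $\norm X_F^2=\norm{\sym X}_F^2+\norm{\skw X}_F^2$, \eqref{eq:chain} forces $\skw X=0$. Then $\exp X$ is positive definite, so $Z=Q\exp X$ is the polar decomposition of $Z$. Hence $Q=U_p$ and $X=\log H$.

\subsection{The minimizers of $\norm{\sym\Log(Q^*Z)}_F$}
In the setting of Section~\ref{sec:min}, put $M(t)=W(t)^*(\sym X)W(t)$. Then $\norm{M(t)}_F=\norm{\sym X}_F$, and \eqref{eq:key} gives $\int_0^1\tr\bigl(M(t)\log D\bigr)\dt=\norm{\log D}_F^2$. Expanding the square, we find an exact formula for the excess over the minimum:
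\begin{equation}\label{eq:excess}
\norm{\sym X}_F^2-\norm{\log H}_F^2=\int_0^1\norm{M(t)-\log D}_F^2\dt .
\end{equation}
If the excess vanishes, then $\sym X=W(t)(\log D)W(t)^*$ for all $t$. Let $\Omega=Q^*U_p$. Since $W(0)=V$ and $W(1)=\Omega V$, we get
\[
\sym X=\log H=\Omega\,(\log H)\,\Omega^*,
\]
so $\Omega$ commutes with $H$.

Conversely, suppose $\Omega$ commutes with $H$. Choose $V$ to diagonalize both matrices, with $\Omega=V\diag(e^{i\vartheta_j})V^*$. Then $X=V\diag(\log d_j+i\vartheta_j)V^*$ satisfies $\exp X=\Omega H=Q^*Z$ and $\sym X=\log H$. Thus $Q$ is a minimizer if and only if $Q^*U_p$ commutes with $H$.

\section{Conclusion}
The logarithmic optimality of the polar factor follows from the Gram--Schmidt process, the product rule and the triangle inequality. The logarithm $X$ enters only through the equation $\dot Y=XY$, so its branch plays no role. Only a triangular factorization is differentiated, so repeated singular values need no attention. The norm enters only in the last line \eqref{eq:chain}, which is why one argument covers all unitarily invariant norms in all dimensions.

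\appendix
\section{Appendix: simple shear by hand}
As an illustration of \eqref{eq:key}, let $d>1$, $a=d-1/d$, $Q=I$ and
\[
X=\begin{bmatrix}0&a\\0&0\end{bmatrix},\qquad Z=\exp X=\begin{bmatrix}1&a\\0&1\end{bmatrix}.
\]
Then $D=\diag(d,1/d)$, and we may take the first column of $V$ to be a positive multiple of $(1/d,1)^T$. The first column of $W(t)$ is $(u,1)^T/\sqrt{1+u^2}$, where $u=1/d+ta$ runs from $1/d$ to $d$. Therefore
\[
\int_0^1\bigl(W^*(\sym X)W\bigr)_{11}\dt=\int_0^1\frac{a\,u}{1+u^2}\dt=\int_{1/d}^{d}\frac{u\,\mathrm du}{1+u^2}=\log d .
\]
The second diagonal entry integrates to $-\log d$ because $\tr X=0$. For the spectral norm, $\norm{\log H}\le\norm{\sym X}$ becomes the familiar bound $\log d\le\frac12(d-1/d)$.

\end{document}
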